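\documentclass[12pt]{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{GL^+(n,\mathbb{R})}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}
\begin{frontmatter}

\title{Integrals of the mass deformed Calogero-Moser-Sutherland models
on the Singular orbit strata of $\g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrability problem for geodesic motion on the orbit strata of $\g$,
with the metric induced by $\tr(g^{-1}dg)^2$, is solved for every $n$ and
every stratum in the class of integrals polynomial in the momenta.
A stratum with $k$ distinct singular values carries a $k$-particle
Calogero-Moser-Sutherland model with spin and isospin, whose masses are the
multiplicities. It is shown that this model is integrable only for $k=1$ and
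$k=n$, and that without isospin it is integrable only for $k\le2$ and $k=n$.
Moreover, for $2\le k<n$ every polynomial integral, of any degree, is
functionally dependent on the energy and the Noether momenta, with one series
of exceptions. These are the models without isospin with mass ratio $(n-1):1$,
where $n(n-1)/2$ is a perfect square. Their additional integrals are given
explicitly.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Calogero-Moser-Sutherland models with internal degrees of freedom
\cite{GH,Woj} can be obtained by reduction of free motion on groups and
symmetric spaces. Twenty-five years ago Khvedelidze and Mladenov \cite{KM}
applied this method to the Lagrangian
\begin{equation}\label{eq:lag}
L=\frac12\,\tr\left(g^{-1}\dot g\right)^2,\qquad g\in\g .
\end{equation}
On the Principal orbit stratum, where the singular values of $g$ are distinct,
they found an integrable system with two internal variables, ``spin'' and
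``isospin''. They also observed that the restriction of (\ref{eq:lag}) to a
Singular orbit stratum describes particles of different masses. This was worked
out for $n=3$ without isospin, where an integrable two-particle model with mass
ratio $2:1$ appears.

The first observation has been developed considerably. Two-spin models were
derived for all noncompact simple Lie groups in \cite{FP}. Their Lax operators
and $r$-matrices were studied in \cite{KLOZ} and their superintegrability in
\cite{Resh}. Degenerate momenta and singular strata of reduced phase spaces
are treated in \cite{AKLM,CJRX,MZ}. In these works the trajectories are
projections of geodesics of the ambient space. A Singular orbit stratum is in
general not totally geodesic, so the projection method does not apply to its
own geodesics. On the other hand, certain quantum models with unequal masses
are integrable \cite{VFC,SV}. To our knowledge, it has remained unknown which
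of the mass deformed models of \cite{KM} are integrable.

In the present Letter we shall answer this question and determine the
polynomial integrals up to functional dependence. Let $\hS_m\subset\g$ be a
stratum of matrices with $k$ distinct singular values of multiplicities
$m=(m_1,\dots,m_k)$. Let $\Sigma_m$ be its subset of positive definite
symmetric matrices, which carries the model without isospin. A
{\it polynomial integral} is a smooth integral of the geodesic flow of the
induced metric which is polynomial in the momenta. No assumption is made on its
degree or on the form of its coefficients. The evident integrals are the energy
$H$, the generator $P$ of dilations and the components $J$ of the angular
momenta. We shall prove the following.

\begin{enumerate}
\item[(I)] {\it Let $2\le k<n$. Every polynomial integral on $\hS_m$ or
$\Sigma_m$ is functionally dependent on $H,P,J$, except on the strata
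$\Sigma_{(n-1,1)}$ with $n(n-1)/2$ a perfect square, $n=9,50,289,\dots$\,.
On these strata additional polynomial integrals exist.}
\item[(II)] {\it The geodesic flow on $\hS_m$ is integrable by polynomial
integrals if and only if $k=1$ or $k=n$. On $\Sigma_m$ it is so integrable if
and only if $k\le2$ or $k=n$. This holds both for Liouville and for
noncommutative integrability.}
\end{enumerate}

In particular, the $2:1$ model of \cite{KM} ceases to be integrable when its
isospin is switched on. Without isospin the first nonintegrable model has mass
ratios $2:1:1$.

The proof uses an expansion in powers of the spins and continuation around
complex collision points. The use of branching as an obstruction to
integrability, and the lemma on leading terms in Section \ref{sec:count}, go
back to Ziglin \cite{Ziglin}; see also \cite{Kozlov}.

\section{Geodesic motion on an arbitrary orbit stratum}

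\subsection{Symmetries and Hamiltonian}\label{sec:ham}

We number the multiplicities so that $m_1$ is the largest. Thus $k<n$ means
$m_1\ge2$. The stratum $\hS_m$ is parameterized by
\begin{equation}
g=O_L\,e^{2X}O_R^T,\qquad
X=\mbox{diag}\,(x_1 1_{m_1},\dots,x_k1_{m_k}),\qquad O_L,O_R\in SO(n),
\end{equation}
where the $x_i$ are distinct and lie in an arbitrary fixed order. On $\Sigma_m$
we have $O_L=O_R=O$. Either stratum is the product of a chamber in
$\mathbb{R}^k$ and a compact space $G/K$. Here $G=SO(n)\times SO(n)$ or
$G=SO(n)$, and $K=S(O(m_1)\times\dots\times O(m_k))$ is embedded diagonally.
With $\Omega^\pm=O_L^T\dot O_L\pm O_R^T\dot O_R$ and
$X_{\alpha\beta}^-=X_{\alpha\alpha}-X_{\beta\beta}$, the Lagrangian becomes
\begin{equation}
L=2\sum_i m_i\dot x_i^2+\sum_{\alpha<\beta}
\left[(\Omega^+_{\alpha\beta})^2\sinh^2X^-_{\alpha\beta}
-(\Omega^-_{\alpha\beta})^2\cosh^2X^-_{\alpha\beta}\right].
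\end{equation}

Let $\zeta_{L,R}\in so(n)$ be the momenta conjugate to $O_{L,R}^T\dot O_{L,R}$
for the product $\langle A,B\rangle=-\frac12\tr AB$. The spin and isospin are
$\xi=\zeta_L+\zeta_R$ and $\eta=\zeta_L-\zeta_R$. We denote their
$m_i\times m_j$ blocks by $\xi_{ij},\eta_{ij}$. The {\it spin space}
$T^*(G/K)$ is the quotient by $K$ of the set $\xi_{11}=\dots=\xi_{kk}=0$.
The Legendre transform of $L$, multiplied by $4$, is $H=T+{\mathcal U}$ with
\begin{equation}\label{eq:H}
T=\sum_i\frac{p_i^2}{2m_i},\quad
{\mathcal U}=\sum_{i<j}\left[h_{ij}V(x_i-x_j)+h'_{ij}W(x_i-x_j)\right]
-\frac18\sum_i|\eta_{ii}|^2 .
\end{equation}
Here $|A|^2=\tr A^TA$ and
\[
V=\frac1{\sinh^2},\qquad W=-\frac1{\cosh^2},\qquad
h_{ij}=\frac14|\xi_{ij}|^2,\qquad h'_{ij}=\frac14|\eta_{ij}|^2 .
\]
The Noether integrals are $P=\sum p_i$ and
$J=(O_L\zeta_LO_L^T,\,O_R\zeta_RO_R^T)$. For $\Sigma_m$, here and below, all
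terms with $\eta$ are omitted and $J=O\xi O^T$. On $\Sigma_{(2,1)}$ the
function $H/4$ is the Hamiltonian found in \cite{KM}.

The Poisson bracket is the sum of the canonical bracket $\{\,,\}_x$ in $(x,p)$
and the bracket $\{\,,\}_s$ of the spin space. An {\it invariant} will mean a
$G$-invariant function on the spin space, that is, a $K$-invariant function of
$\xi,\eta$. For invariants
\begin{eqnarray}\label{eq:br}
\{\varphi,\psi\}_s&=&
-\langle\xi,[\nabla_\xi\varphi,\nabla_\xi\psi]
+[\nabla_\eta\varphi,\nabla_\eta\psi]\rangle\nonumber\\
&&-\langle\eta,[\nabla_\xi\varphi,\nabla_\eta\psi]
+[\nabla_\eta\varphi,\nabla_\xi\psi]\rangle ,
\end{eqnarray}
where $\nabla_\xi$ is taken with zero diagonal blocks.

We shall need two kinds of transformations. First, a generic block $\xi_{1j}$
has $m_j$ distinct positive singular values $\sigma_A$, with unit singular
vectors $u_A\in\mathbb{R}^{m_1}$ and $w_A\in\mathbb{R}^{m_j}$. The gradient of
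$\sigma_A$ is $E_A=u_Aw_A^T-w_Au_A^T$, which commutes with the compression of
$\xi$ to $\mathbb{R}^{m_1}\oplus\mathbb{R}^{m_j}$. Therefore the flow of
$\sigma_A$ keeps $\xi_{1j}$ fixed and is the $2\pi$-periodic rotation
\begin{equation}\label{eq:rot}
O_{L,R}\mapsto O_{L,R}\,e^{tE_A},\qquad
\xi\mapsto e^{-tE_A}\xi e^{tE_A},\qquad
\eta\mapsto e^{-tE_A}\eta e^{tE_A}.
\end{equation}
For fixed $j$ these rotations commute, and $h_{1j}=\frac14\sum\sigma_A^2$
generates them with frequencies $\sigma_A/2$.

Second, on $\hS_m$ we can conjugate $O_R$ and $\zeta_R$ by the matrix equal to
$-1$ on the $j$-th block and to $1$ on the others. This canonical
transformation exchanges $\xi_{ij}$ and $\eta_{ij}$ for all $i\ne j$. Since
$V(x+\ri\pi/2)=W(x)$, its composition with $x_j\mapsto x_j+\ri\pi/2$ preserves
$H$. We call this composition a {\it twist}.

\subsection{Integrable strata}\label{sec:int}

The positive part of (II) follows from known results. By the theorem of
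Mishchenko and Fomenko \cite{MF}, the shifts of the Casimir polynomials of a
reductive Lie algebra along a generic element give
$\frac12(\dim+\mbox{rank})$ independent commuting polynomials. The left and
right currents on a group are constrained only by the equality of their
Casimirs. Applied to both currents, the theorem therefore gives Liouville
integrability on $\hS_{(n)}=\mathbb{R}\times SO(n)$ and on the open subset
$\hS_{(1,\dots,1)}$ of $\g$. On $\Sigma_{(1,\dots,1)}$ the current
$g^{-1}\dot g$ fills an open subset of $gl(n,\mathbb{R})$, and we obtain the
required $n(n+1)/2$ integrals.

The stratum $\Sigma_{(n)}$ is a line. On $\Sigma_{(m_1,m_2)}$ the spin enters
$H$ only through $h_{12}$, the geodesic Hamiltonian of a real Grassmannian. The
latter has a complete commuting family of polynomial integrals \cite{Thimm},
and it suffices to add $H$ and $P$.

\subsection{Additional integrals on the exceptional strata}\label{sec:pell}

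Consider $\Sigma_{(n-1,1)}$. Let $\nu$ be a unit eigenvector of the simple
eigenvalue and $w\perp\nu$ its momentum, so that $h_{12}=\sigma^2/4$ with
$\sigma=|w|$. Put $y=x_1-x_2$, $\mu=(n-1)/n$ and $\gamma^2=\mu/2$. Then
\[
H=\frac{P^2}{2n}+\frac1{2\mu}\left(p_y^2+\frac{\gamma^2\sigma^2}{\sinh^2y}\right).
\]
For ${\mathcal A}=p_y+\ri\gamma\sigma\coth y$ and
${\mathcal B}=w_1+\ri\sigma\nu_1$, Hamilton's equations give
\[
\dot{\mathcal A}=-\frac{\ri\sigma}{2\gamma\sinh^2y}\,{\mathcal A},\qquad
\dot{\mathcal B}=\frac{\ri\sigma}{2\sinh^2y}\,{\mathcal B}.
\]
The number $\gamma$ is rational exactly when $n(n-1)/2$ is a perfect square.
If $\gamma=a/b$ with positive integers $a,b$, then
\begin{equation}
F=\mbox{Re}\left({\mathcal A}^{2a}{\mathcal B}^{2b}\right)
\end{equation}
is conserved. It is even in $\sigma$, hence polynomial in the momenta, and it
is unchanged by $(\nu,w)\mapsto(-\nu,-w)$. The flow of $h_{12}$ fixes
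$H,P,J,{\mathcal A}$ and rotates the phase of ${\mathcal B}$. Thus $F$ is
independent of $H,P,J$, which proves the last assertion of (I). This is the
resonance mechanism familiar from planar superintegrable systems \cite{TTW}.

\section{Polynomial integrals near a collision of two particles}

From now on $2\le k<n$ and the exceptional strata are excluded. Integrals are
allowed to be complex valued.

\subsection{Expansion in powers of the spins}\label{sec:exp}

The polynomial integrals of bounded degree of a pseudo-Riemannian geodesic flow
form a finite-dimensional space \cite{Thompson}. The group $G$ acts on this
space, so every polynomial integral $F$ is also polynomial in the entries of
$O_L,O_R$. Write $F=F_d+F_{d+1}+\dots$, where $F_r$ has degree $r$ in
$(\xi,\eta)$ and $F_d\neq0$. We call $f=F_d$ the {\it leading term} of $F$.
The equation $\{F,H\}=0$ reads
\begin{equation}\label{eq:rec}
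\sum_i\frac{p_i}{m_i}\frac{\partial F_r}{\partial x_i}
=-\{F_{r-1},{\mathcal U}\}_s-\{F_{r-2},{\mathcal U}\}_x .
\end{equation}

The operator on the left maps the polynomials of bidegree $(N+1,N)$ in $(x,p)$
bijectively onto those of bidegree $(N,N+1)$, being an $sl_2$ raising operator
between the weights $-1$ and $1$. Apply this to Taylor expansions in $x$ of the
part of $F_r$ of degree $N$ in $p$. All its $x$-derivatives of order $N+1$ are
then constant linear combinations of the derivatives of order $N$ of the
coefficients of the right-hand side. Hence {\it $f$ is an integral of the free
motion, $\{f,T\}_x=0$, and is polynomial in all variables, including $x$}.
Furthermore, the $F_r$ are obtained by successive quadratures. They continue
analytically along every path in $\mathbb{C}^k$ which avoids the walls
$x_i-x_j\in\frac{\ri\pi}2\mathbb{Z}$.

Fix $j\ne1$ and put
\[
y=x_1-x_j,\qquad \mu=\frac{m_1m_j}{m_1+m_j},\qquad
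\gamma=\sqrt{\mu/2},\qquad h=h_{1j},\qquad D=\{\,\cdot\,,h\}_s .
\]
Let $q$ denote the center of mass of the pair together with the other $x_l$.
Near a generic complex point of the wall $y=0$, induction in (\ref{eq:rec})
shows that any branch of $F_r$ is a polynomial in $\log y$. Its coefficients
have poles in $y$ of order at most $r-d$.

We assign {\it weight} one to $y,\xi,\eta$ and weight zero to $\log y$ and the
other variables. Then $F$ contains only weights $\ge d$. Its part of weight $d$
is a finite sum
\begin{equation}\label{eq:Fc}
F^c=f|_{y=0}+\sum_{a\ge1}y^{-a}\varphi_a ,
\end{equation}
where $\varphi_a$ has degree $d+a$ in the spins and may, so far, contain
$\log y$.

\subsection{Adapted variables and monodromy}\label{sec:mon}

Near the wall the Hamiltonian splits as $H=e+H_\parallel+R$, where
\begin{equation}
e=\frac{p_y^2}{2\mu}+\frac h{y^2},\qquad
H_\parallel=T_\parallel(p_q)+U_0,\qquad R=\sum_{a\ge s}y^aU_a .
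\end{equation}
The $U_a$ are quadratic invariants depending on $q$. The function $U_0+h/3$ is
unchanged by conjugation of $\xi,\eta$ with $SO(m_1+m_j)$, so $DU_0=0$ by
(\ref{eq:rot}). For $k\ge3$ we have $s=1$ and
\begin{equation}
U_1=\mu\sum_{l\ne1,j}\left[
V'(z_l)\left(\frac{h_{1l}}{m_1}-\frac{h_{jl}}{m_j}\right)+
W'(z_l)\left(\frac{h'_{1l}}{m_1}-\frac{h'_{jl}}{m_j}\right)\right],
\end{equation}
where $z_l$ is the center of mass of the pair minus $x_l$. For $k=2$ we have
$s=2$ and $U_2=h/15+h'_{12}$.

We now straighten the flow of $e+H_\parallel$. Define $v$, $\tau$, $\kappa$ by
$e=\mu v^2/2$, $\tau=yp_y/2e$ and $\kappa=2h/\mu v^4$, with $v=p_y/\mu$ when
$h=0$. Then
\begin{equation}\label{eq:sub}
y=v\tau\Big(1+\frac\kappa{\tau^2}\Big)^{1/2},\qquad
\theta:=-\int_\tau^\infty\frac{dt}{v^2(t^2+\kappa)}
=-\frac1{v^2}\Big(\frac1\tau-\frac\kappa{3\tau^3}+\dots\Big).
\end{equation}
With $I=yp_y$ one has
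$p_y\,dy=-\tau\,de+\frac12I\,d\log(I^2/2\mu+h)$, and therefore
\[
dp_y\wedge dy=de\wedge d\tau+d\theta\wedge dh .
\]
The last term is cancelled if we write the old point of the spin space as the
image of a new one under the flow of $h$ for time $\theta$. Next we transport
$q,p_q$ and the new spin variables by the flow of $H_\parallel$ for time
$-\tau$. This adds $dH_\parallel\wedge d\tau$ to the symplectic form. We obtain
canonical variables in which $\tau$ is conjugate to $E=e+H_\parallel$, and we
keep the old letters for the remaining ones.

Give $\tau$ weight one and $E$ weight zero. Regarded as substitutions in
series, the first step preserves weights and the second adds only terms of
higher weight. At zero order in the spins, $E=T$, $v=\dot y$, and $q$ is the
point at which a free trajectory meets the wall. In this way we identify
functions independent of $\tau$ with integrals of the free motion.

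The conservation of $F$ now takes the form
\begin{equation}\label{eq:tau}
\partial_\tau F+\{F,R\}=0 .
\end{equation}
The series $R$ has no logarithms and has weight at least $s+2$, while the
bracket lowers weight by at most one. So the components of $F$ of weight less
than $d+s+2$ do not depend on $\tau$, and their weights are their degrees in
the spins. Denote their sum by $F^0=f+f_1+\dots$\,. In particular $F^c$ is
obtained from $f$ by inverting the first substitution, and
{\it (\ref{eq:Fc}) contains no logarithms}.

Let $\Delta F$ be the increment of $F$ after a circuit around the wall.
Integration of (\ref{eq:tau}) gives
\begin{equation}\label{eq:Delta}
\Delta F=-2\pi\ri\,\{F^0,\Res R\}+(\mbox{weights}\ge d+2s+4),
\end{equation}
where $\Res$ is the coefficient of $\tau^{-1}$. Here we used that
$\partial_EF^0\,\partial_\tau R$ has no residue. The part of $R$ of lowest
weight is $y^se^{\theta D}U_s$. Substituting (\ref{eq:sub}), we find
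$\Res R=\Phi+\Phi_1+\dots$, a series of invariants of degrees
$s+3,s+4,\dots$\,. For $k\ge3$,
\begin{eqnarray}
&&\Phi=\frac1{2v^3}\Big(D^2+\frac{2h}\mu\Big)U_1
=\frac\mu{2v^3}\sum_{l\neq 1,j}\left[V'(z_l)Q_l+W'(z_l)Q_l'\right],
\label{eq:Phi3}\\
&&Q_l=\Big(D^2+\frac{2h}\mu\Big)\Big(\frac{h_{1l}}{m_1}-\frac{h_{jl}}{m_j}\Big),
\label{eq:Q}
\end{eqnarray}
and $Q'_l$ is formed in the same way from $h'_{1l},h'_{jl}$. For $k=2$,
\begin{equation}\label{eq:Phi2}
\Phi=-\frac{Q}{6v^4},\qquad Q=D\Big(D^2+\frac{8h}\mu\Big)h'_{12}.
\end{equation}

Continued back to the real chamber, $\Delta F$ is again a polynomial integral.
By the above, its component of lowest weight in the new variables is its
leading term. The first two components of (\ref{eq:Delta}) lead to the
following conclusion. {\it If one of the expressions
\begin{equation}\label{eq:obs}
\{f,\Phi\}_s\,,\qquad \{f,\Phi\}_x+\{f_1,\Phi\}_s+\{f,\Phi_1\}_s
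\end{equation}
is nonzero, then the first nonzero one is the leading term of a polynomial
integral. In particular it is a polynomial in $x$ and $p$.}

\subsection{Restriction due to scattering}\label{sec:scat}

Let us call an invariant $\varphi$, smooth on an open dense set, {\it null} if
$\{f,\varphi\}_s=0$ for every leading term $f$. Brackets of null invariants are
null, and so is any invariant functionally dependent on null ones. The twists
act on polynomial integrals by analytic continuation, so they too preserve the
class of null invariants. Our next aim is to show that $h$ is null.

The lowest weight in $\{F,H\}=0$ says that $F^c$ is an integral of the
two-body Hamiltonian $e$, with $q,p_q$ as parameters. A real trajectory of $e$
with $h>0$ comes from $y=\pm\infty$ and returns there with $p_y$ reversed.
Meanwhile the spin variables follow the flow of $h$ for the time
$\int dt/y^2=\pi\sqrt{\mu/2h}$. They thus undergo the rotation $S$ of the form
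(\ref{eq:rot}) with angles $\pi\gamma\sigma_A/|\sigma|$, where
$|\sigma|^2=4h$. By (\ref{eq:Fc}), $F^c$ tends to $f|_{y=0}$ at both ends.
Using both half-lines we get, for either sign of $p_y$,
\begin{equation}\label{eq:refl}
(f\circ S)(-p_y)=f(p_y)\qquad\mbox{on the wall } y=0 .
\end{equation}
Consequently $f\circ S^2=f$ on the wall. The same holds everywhere, since $f$
is constant on free trajectories.

If $m_j\ge2$, the numbers $1$ and $\gamma\sigma_A/|\sigma|$ are rationally
independent for a dense set of spins. The powers of $S^2$ are then dense in the
torus (\ref{eq:rot}). This is also true when $m_j=1$ and $\gamma$ is
irrational. Hence {\it $h$ is null if $m_j\ge2$ or if $\gamma$ is irrational}.
This covers all nonexceptional strata $\Sigma_m$ with $k=2$.

\subsection{Restriction due to monodromy}\label{sec:res}

It remains to consider $m_j=1$, either with $k\ge3$ or on $\hS_m$ with $k=2$.

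For $k\ge3$ the function $\{f,\Phi\}_s$ must be polynomial in $q$. In
(\ref{eq:Phi3}) only $V'(z_l)$ has poles on the hyperplanes
$z_l\in\ri\pi\mathbb{Z}$. The polynomial $\{f,Q_l\}_s$ vanishes on all of them,
so $Q_l$ is null.

For $k=2$, iteration of (\ref{eq:obs}) shows that the $N$-fold bracket of $f$
with $Q$ is divisible by $v^{4N}$. Its degree in $p$ is bounded, so it vanishes
for large $N$. Then $f$ is polynomial in time along the flow of $Q$. The orbits
of this flow are bounded, because it preserves $|\xi|^2+|\eta|^2$. Therefore
$f$ is constant on them and $Q$ is null.

Since $m_j=1$ there is a single rotation (\ref{eq:rot}), with generator
$h^{-1/2}D$, and $S^2$ is the rotation by $2\pi\gamma$. From $m_1\ge2$ we get
$\frac12<\mu<1$, so that $\frac12<\gamma<\frac34$ and $\sin4\pi\gamma\ne0$.
If $\varphi$ contains only the Fourier modes $0,\pm2$ of this rotation, then
\[
\varphi\circ S^2-\varphi\circ S^{-2}=\sin(4\pi\gamma)\,h^{-1/2}D\varphi .
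\]
The map $S^2$ is canonical and fixes all leading terms. Thus, for such
$\varphi$,
\begin{equation}\label{eq:rule}
\varphi\ \mbox{ null}\quad\Longrightarrow\quad h^{-1/2}D\varphi\ \mbox{ null}.
\end{equation}

For $k\ge3$ fix $l\ne1,j$ and put $\tilde h=h_{1l}$. For $k=2$ put
$\tilde h=h'_{12}$. By (\ref{eq:rot}), $\tilde h$ has only the modes $0,\pm2$,
so $C=D\tilde h$ satisfies $D^2C=-4hC$. By (\ref{eq:br}), $C$ is a nonzero
multiple of $\tr(\xi_{1j}\xi_{jl}\xi_{l1})$ or of
$\eta_{12}^T\eta_{11}\xi_{12}$ respectively, so $C\not\equiv0$. Using
$Dh_{jl}=-Dh_{1l}$ we compute
\[
h^{-1/2}DQ_l=\frac1\mu\Big(\frac2\mu-4\Big)h^{1/2}C,\qquad
Q=\Big(\frac8\mu-4\Big)hC .
\]
Neither constant vanishes. Hence $h^aC$ is null, where $a=\frac12$ for $k\ge3$
and $a=1$ for $k=2$. There are now two possibilities.
\begin{enumerate}
\item If $k\ge3$ and $m_l\ge2$, then $\tilde h$ is null by Section
\ref{sec:scat}, and $h^{-1/2}C$ is null by (\ref{eq:rule}).
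\item Otherwise the roles of $h$ and $\tilde h$ can be exchanged, by
$j\leftrightarrow l$ or by the twist. Then $\tilde h^aC$ is null, and so is
$\tilde h/h$. By (\ref{eq:rule}), $h^{-3/2}C$ is null.
\end{enumerate}
In both cases division shows that a positive power of $h$ is null. Together
with Section \ref{sec:scat} this proves that {\it all the $h_{1j}$ are null}.

\section{Integrals of motion on the Singular orbit strata}

In this section we determine how a leading term depends on the spin, on the
isospin and on $(x,p)$. We then return to the integrals themselves.

\subsection{Dependence on the spin}\label{sec:spin}

The frequencies $\sigma_A/2$ of the flow of $h_{1j}$ are rationally independent
on a dense set. So the singular values of all the blocks $\xi_{1j}$ are null.
Let $A$ and $B$ belong to different blocks $\xi_{1j}$ and $\xi_{1l}$, and put
$c_{AB}=u_A^Tu_B$, $b_{AB}=w_A^T\xi_{jl}w_B$. Since
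$[E_A,E_B]=-c_{AB}(w_Aw_B^T-w_Bw_A^T)$, formula (\ref{eq:br}) gives
\begin{equation}\label{eq:ss}
\{\sigma_A,\sigma_B\}_s=c_{AB}\,b_{AB},\qquad
\{\sigma_A,\{\sigma_A,\sigma_B\}_s\}_s\big|_\Lambda=-\sigma_B\,c_{AB}^2 .
\end{equation}
Here $\Lambda$ is the subspace on which $\xi_{jl}=0$ for all $j,l\ne1$.

Take a generic point of $\Lambda$ and a variation $\delta\xi$ which annihilates
the $\sigma_A$ and the brackets in (\ref{eq:ss}). The first bracket gives
$\delta b_{AB}=0$. The $w_A$ form bases of the spaces $\mathbb{R}^{m_j}$, so
$\delta\xi$ is tangent to $\Lambda$. The second bracket then gives
$\delta c_{AB}=0$.

Thus the Gram matrix of all the $u_A$ is stationary. This system of vectors has
maximal rank, so $\delta u_A=Y_1u_A$ with a single $Y_1\in so(m_1)$. Also
$\delta w_A=Y_jw_A$ with $Y_j\in so(m_j)$. Hence $\delta\xi$ is tangent to the
$K$-orbit. On passing to a generic $\xi$, the common kernel of the
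differentials cannot grow in dimension and the orbit cannot shrink. We conclude
that {\it every invariant depending on $\xi$ alone is null}.

\subsection{Dependence on the isospin}\label{sec:iso}

On $\hS_m$ the twists now show that all the $h'_{ij}$ are null. Write
$\eta=Z+\eta^\perp$, where $Z$ is the block diagonal part, and grade invariant
polynomials by their degree in $(\xi,\eta^\perp)$. The part of (\ref{eq:br})
which lowers this degree most is
\begin{equation}
\{\varphi,\psi\}_0=-\langle Z,[\nabla_\xi\varphi,\nabla_{\eta^\perp}\psi]
+[\nabla_{\eta^\perp}\varphi,\nabla_\xi\psi]\rangle ,
\end{equation}
in which $Z$ is a parameter. So the lowest parts of null polynomials span an
algebra $\mathcal N$ closed under $\{\,,\}_0$. It contains the $h'_{ij}$ and
all invariant polynomials of $\xi$.

Polynomials with independent lowest parts are independent. To prove that all
invariants are null, it therefore suffices to show that at a generic point any
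variation $\delta$ annihilating $\mathcal N$ is tangent to the $K$-orbit. We
may restrict $Z$ to a Cartan subalgebra of the Lie algebra of $K$. We may also
enlarge $\mathcal N$ by all local functions of its elements.

Choose a unitary basis adapted to the blocks, with
$Ze_\alpha=\ri\lambda_\alpha e_\alpha$ and $\bar e_\alpha=e_{\bar\alpha}$. Let
$\xi_{\alpha\beta},\eta_{\alpha\beta}$ denote the entries in this basis, with
$\alpha,\beta$ in different blocks. Bracketing
$|({\rm ad}_Z^r\,\xi)_{ij}|^2$ with $h'_{ij}$ and then with $h_{ij}$ gives a
nonzero multiple of $|({\rm ad}_Z^{r+1}\xi)_{ij}|^2$. Hence $\mathcal N$
contains the sums
\[
\sum_{\alpha\in i,\ \beta\in j}
(\lambda_\alpha-\lambda_\beta)^{2r}\,|\xi_{\alpha\beta}|^2,
\qquad r=0,1,2,\dots,
\]
and likewise for $\eta$. In one such sum the numbers
$(\lambda_\alpha-\lambda_\beta)^2$ are generically distinct, apart from
conjugate pairs of indices, whose entries have equal moduli. By the confluent
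Vandermonde determinant, $\mathcal N$ contains each of
$(\lambda_\alpha-\lambda_\beta)^2$, $|\xi_{\alpha\beta}|^2$ and
$|\eta_{\alpha\beta}|^2$. Since $\lambda_{\bar\alpha}=-\lambda_\alpha$, we get
$\delta Z=0$. The entries with $\lambda_\alpha=\lambda_\beta=0$ are real, so
they are stationary as well.

For any other entry, $\{\xi_{\alpha\beta},\bar\eta_{\alpha\beta}\}_0$ is a
nonzero real multiple of $\ri(\lambda_\alpha-\lambda_\beta)$. Up to complex
conjugation and skew symmetry these are the only nonzero brackets of entries.
The bracket of $|\xi_{\alpha\beta}|^2$ with $|\eta_{\alpha\beta}|^2$ shows that
$\mathcal N$ contains the imaginary part of
$\xi_{\alpha\beta}\bar\eta_{\alpha\beta}$, and hence also its real part.
Therefore
\[
\delta\xi_{\alpha\beta}=\ri\,\epsilon_{\alpha\beta}\,\xi_{\alpha\beta},\qquad
\delta\eta_{\alpha\beta}=\ri\,\epsilon_{\alpha\beta}\,\eta_{\alpha\beta},\qquad
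\epsilon_{\beta\alpha}=\epsilon_{\bar\alpha\bar\beta}=-\epsilon_{\alpha\beta}
\in\mathbb{R}.
\]

The real part of $\xi_{\alpha\beta}\bar\eta_{\alpha\beta}$ generates the common
phase rotation of this pair of entries. So $\mathcal N$ contains each Fourier
component, with respect to all these rotations, of
\[
\tr(\xi_{i_1i_2}\cdots\xi_{i_ri_1})=
\sum\xi_{\alpha_1\alpha_2}\cdots\xi_{\alpha_r\alpha_1}.
\]
No cancellation occurs in this sum. Indeed, all its terms have one sign at the
point where $\xi_{\alpha\beta}=1$ whenever the block of $\alpha$ precedes that
of $\beta$. It follows that the sum of the $\epsilon_{\alpha\beta}$ along every
closed path is zero, so $\epsilon_{\alpha\beta}=\epsilon_\alpha-\epsilon_\beta$.

The number $\epsilon_\alpha+\epsilon_{\bar\alpha}$ is then independent of
$\alpha$ and can be normalized to zero. The matrix
$\mbox{diag}(\ri\epsilon_\alpha)$ now represents an element of the Lie algebra
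of $K$ commuting with $Z$, and $\delta$ is its action.

Thus on both $\Sigma_m$ and $\hS_m$ {\it all invariants are null}. Equivalently,
the spin Hamiltonian vector field of a leading term is tangent to generic
$G$-orbits. Hence {\it the spin part of $df$ is a linear combination of the
differentials $dJ$}.

\subsection{Dependence on the positions and momenta}\label{sec:xp}

Put $y_j=x_1-x_j$ and $v_j=p_1/m_1-p_j/m_j$. We now know that $f\circ S=f$. So
(\ref{eq:refl}) says that the free integral $f$ is invariant under the
reflection $(y,p_y)\mapsto(-y,-p_y)$. By periodicity of $H$ the same holds for
the reflection in the wall $y=\ri\pi$. The polynomial $f$ is thus periodic in
$y$, and $\{f,v_j\}_x=0$ for all $j$. Since $T-P^2/2n$ is a function of the
$v_j$ and $\{f,T\}_x=0$, we also have $\{f,P\}_x=0$. Therefore $f$ does not
depend on $x$.

For $k=2$ the momenta are locally functions of $T$ and $P$, and nothing more is
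needed. For $k\ge3$ we use the second expression in (\ref{eq:obs}), the first
being zero. By (\ref{eq:rec}), $F_{d+1}$ is now an integral of the free motion,
hence polynomial. The change of variables in Section \ref{sec:mon} corrects
$(x,p)$ only at second order in the spins. It moves the spin variables by flows
of invariants, which fix $f$. So $f_1=F_{d+1}$. Also $\{f,\Phi_1\}_s=0$.

Consequently $\{f,\Phi\}_x+\{f_1,\Phi\}_s$ is a polynomial in $q$. By
(\ref{eq:Phi3}) it is also a combination of $V',V'',W',W''$ at the points $z_l$,
with coefficients polynomial in $q$. Poles of fourth order on
$z_l\in\ri\pi\mathbb{Z}$ come only from the term
\[
\frac{\mu}{2v^3}\,V''(z_l)\,Q_l\,\{f,z_l\}_x ,
\]
so $Q_l\{f,z_l\}_x=0$.

Here $Q_l\not\equiv0$ because $m_1\ge2$. Indeed, we can choose nonzero
$\xi_{1j},\xi_{1l}$ with $\xi_{1j}^T\xi_{1l}=0$, and $\xi_{jl}=0$. The flow of
$h$ fixes these blocks, and (\ref{eq:Q}) gives $Q_l=2hh_{1l}/\mu m_1\ne0$.

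As an integral of the free motion, $z_l=y_l-y_jv_l/v_j$. Hence
$\{f,z_l\}_x=0$ means
\[
v_j\Big(\frac{\partial f}{\partial p_1}-\frac{\partial f}{\partial p_l}\Big)=
v_l\Big(\frac{\partial f}{\partial p_1}-\frac{\partial f}{\partial p_j}\Big),
\qquad j,l\ne1 .
\]
This says that $\partial f/\partial p$ is a combination of
$\partial T/\partial p$ and $\partial P/\partial p$. We have proved that
{\it every leading term is functionally dependent on $T,P,J$}.

\subsection{Counting the integrals}\label{sec:count}

To pass from leading terms to integrals we use Ziglin's argument \cite{Ziglin},
which we recall in the form needed. Let ${\rm ord}$ denote the lowest degree of
a function or a differential form under scaling of $(\xi,\eta)$. For
independent polynomial integrals $F^1,\dots,F^r$ the integer
\[
\chi={\rm ord}\,(dF^1\wedge\dots\wedge dF^r)-\sum_a{\rm ord}\,F^a
\]
is nonnegative. It vanishes exactly when the leading terms $f^a$ are
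independent.

If $\chi>0$, the $f^a$, being polynomials, satisfy a polynomial relation
$\Pi(f^1,\dots,f^r)=0$. We can take $\Pi$ homogeneous, of some weight $N$, for
the weights ${\rm ord}\,F^a$, and of least ordinary degree. Then
$\partial_a\Pi(f)\ne0$ for some $a$. Replace $F^a$ by $\Pi(F^1,\dots,F^r)$,
whose order exceeds $N$. The wedge product is multiplied by
$\partial_a\Pi(F)$, whose order is $N-{\rm ord}\,F^a$. So $\chi$ decreases, and
after finitely many steps we have $r$ integrals with independent leading terms.

By Section \ref{sec:xp} this forces $r\le2+{\rm rank}\,dJ$. The integrals
$H,P,J$ already attain this bound, and statement (I) is proved.

Suppose finally that the flow is integrable by polynomial integrals, in the
Liouville or the noncommutative sense. The generic common level sets of these
integrals are then isotropic. By (I), so are the generic level sets of $H,P,J$.
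At a generic point, consider the span of the Hamiltonian vector fields of the
functions commuting with $P$ and $J$. It has a subspace of codimension at most
one tangent to such a level set. The symplectic form therefore has rank at most
two on this span.

For $k\ge3$, however, the functions $y_2,y_3,v_2,v_3$ give rank four. On
$\hS_m$ with $k=2<n$ so do $y_2,v_2,h_{12},h'_{12}$, because
$\{h_{12},h'_{12}\}_s$ is a nonzero multiple of
$\tr\,\eta_{12}^T(\eta_{11}\xi_{12}-\xi_{12}\eta_{22})\not\equiv0$. These strata
are thus nonintegrable. Together with Section \ref{sec:int} this proves (II).

\section{Concluding Remarks}

We have found which orbit strata of $\g$ have a polynomially integrable
geodesic flow. Gluing particles into heavier ones preserves integrability only
when at most two particles remain, or only one if the isospin is present. In
the nonintegrable cases there is no additional polynomial integral of any
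degree. The results concern the full phase space and integrals polynomial in
the momenta. They do not exclude integrable motion on special levels of $J$,
or nonpolynomial integrals built from scattering data.

There is also a quantum consequence. Consider the Laplace-Beltrami operator of
a stratum plus an arbitrary smooth potential. The principal symbol of any
differential operator commuting with it is a polynomial integral of the
geodesic flow. On the nonintegrable strata of (II), therefore, this operator
belongs to no complete commuting family with independent principal symbols.
This contrasts with the integrable mass deformations of \cite{VFC,SV}.

\end{document}
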